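# The uniform permuton asymptotically minimizes the height of binary search trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corsini, Dubach and Féray proved that the binary search tree of $n$ points sampled from a permuton has height $(c^*+o(1))\log n$, where $c^*=4.311\ldots$, if the permuton has a bounded density that is continuous and positive near the left edge. They conjectured that the lower bound holds for every permuton. We prove this conjecture, uniformly in the permuton and with stretched-exponential failure probability. We also extend their limit theorem to a larger class of permutons, including singular ones, and upgrade it to almost sure convergence. The main tool is a Kraft-type inequality for the records of an inhomogeneous planar Poisson process.

## 1. Introduction

A *permuton* is a probability measure $\mu$ on $[0,1]^2$ with uniform marginals. Let $(X_i,Y_i)_{i\ge1}$ be i.i.d. with law $\mu$. We call $X_i$ a *time* and $Y_i$ a *key*. Insert $Y_1,\dots,Y_n$ into a binary search tree (BST) in increasing order of time, and let $H_n^\mu$ be the height of this tree. Let $c^*=4.311\ldots$ be the solution $c\ge2$ of $c\log(2e/c)=1$.

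### Previous results

For the uniform permuton, Devroye [3] proved that $H_n^\mu/\log n\to c^*$ in probability and in every $L^p$. Reed [6] found the next term, which is of order $\log\log n$.

For general permutons, the best results we know are those of Corsini, Dubach and Féray [2]. Their Theorem 1.1 gives $H_n^\mu/\log n\to c^*$ in probability and in every $L^p$ under the following assumption.

**(A1)** $\mu$ has a bounded density on $[0,1]^2$, which is continuous and positive on a neighbourhood of $\{0\}\times[0,1]$.

Their Conjecture 1 states that $\mathbb P(H_n^\mu<(c^*-\varepsilon)\log n)\to0$ for every permuton and every $\varepsilon>0$. They prove this when $\mu$ has a continuous positive density near some point of the left edge [2, §5.5]. The November 2026 survey of Borga, Féray and Winkler [1, open problem (14)] lists the asymptotic optimality of the uniform permuton for the expected height as open. Remark 1 of [2] also asks whether the convergence is almost sure, and leaves this open even for the uniform permuton.

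### New results

**Theorem 1.** There are absolute constants $C_0,N_0$ such that for every permuton $\mu$, every $n\ge N_0$ and every $\varepsilon\in[0,1]$,
$$
\mathbb P\left(H_n^\mu<(1-\varepsilon)c^*\log n-C_0\frac{\log n}{\log\log n}\right)\le \exp(-n^\varepsilon\log n).
$$
In particular, Conjecture 1 of [2] holds. Moreover, $\liminf H_n^\mu/\log n\ge c^*$ almost surely for every $\mu$, and
$$\inf_\mu \mathbb E H_n^\mu\sim c^*\log n .$$

The constant $c^*$ is optimal by Devroye's theorem. We do not claim that the error term is optimal.

For the two-sided result, let $F_y(x)=\mathbb P(X_1\le x\mid Y_1=y)$. We say that $\mu$ satisfies **(U)** if, for some version of these distribution functions and with $y$ ranging over a set of full measure:

- **(U1)** $\inf_yF_y(x)>0$ for every $x>0$;
- **(U2)** the family $(F_y)$ is equicontinuous on $[0,1]$;
- **(U3)** $\liminf_{x\downarrow0}\inf_y F_y(rx)/F_y(x)\ge r$ for every $r\in(0,1)$.

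**Theorem 2.** If $\mu$ satisfies (U), then $H_n^\mu/\log n\to c^*$ almost surely and in $L^p$ for every $1\le p<\infty$.

Under (A1), with density $\rho$, the $F_y$ are uniformly Lipschitz and $F_y(x)\sim x\rho(0,y)$ uniformly as $x\downarrow0$. So (A1) implies (U). Theorem 2 therefore contains [2, Theorem 1.1] and answers the question of almost sure convergence.

Condition (U) requires neither a density nor any continuity in $y$. For example, let $Y,\zeta,k$ be independent, with $Y$ uniform, $\zeta$ Cantor-distributed and $\mathbb P(k=i)=1/(i(i+1))$ for $i\ge1$. Put
$$X=\frac1{k+1}+\frac{(Y+\zeta)\bmod 1}{k(k+1)}.$$
The law of $(X,Y)$ is a purely singular permuton. It satisfies (U), because $F_y(1/i)=1/i$ for all $i$ and the Cantor function is uniformly continuous. The example in [2, §5.3] shows that (U2) cannot be dropped.

The method also bounds the mean search cost. Let $\Delta_n^\mu$ be the number of nodes visited when searching for $Y_{n+1}$ in the BST of the first $n$ points.

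**Theorem 3.** Uniformly over all permutons, $\mathbb E\Delta_n^\mu\ge2\log (n/2)-o(1)$.

For the uniform permuton the classical value is $2\sum_{i=2}^{n+1}1/i=2\log n-0.845\ldots+o(1)$. So, asymptotically, no permuton saves more than $0.55$ comparisons per search.

### Method

There is no stochastic domination valid for all $n$. For instance, the permuton on the two segments $y=(1\pm x)/2$ gives a balanced tree on three points with probability $1/2$, against $1/3$ for the uniform permuton.

We use three classical ideas: the description of search paths by records [4], the weights $z^{\text{depth}}$ and their growth exponent $2z-1$ in the uniform case [5], and branching arguments for lower bounds [3].

The new ingredient is a differential inequality for the generating functions of the record counts (Section 3). It shows that no intensity has a growth exponent below $2z-1$, even when only a region of controlled mass is inspected (Section 4). This control prevents very rare events from dominating the expectations, and so permits a branching argument (Section 5). Sections 6 and 7 prove Theorems 2 and 3.

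## 2. Preliminaries

Let $P$ be a finite set of points $p=(x_p,y_p)$ with distinct times and distinct keys. Let $\ell(P)$ be the height of its BST plus one, with $\ell(\emptyset)=0$. If $y$ is not a key, let $S_P(y)$ be the set of points visited when searching for $y$. The standard ancestor criterion (see [2, Lemma 3.1]) says that
$$
p\in S_P(y)\iff\text{no point earlier than $p$ has its key strictly between $y$ and $y_p$.}\tag{1}
$$
Also $\ell(P)=\max_y|S_P(y)|$.

If $P'$ consists of the points of $P$ with keys in an interval $J$, then (1) gives $S_{P'}(y)=S_P(y)\cap P'$ for $y\in J$. In particular $\ell(P)\ge\ell(P')$.

The convex function $2z-1-c^*\log z$ has its minimum at $z=c^*/2$, where it vanishes. Thus
$$2z-1\ge c^*\log z\quad(z>0),\qquad\text{with equality at }z=c^*/2.\tag{2}$$

A *regular intensity* is a continuous, strictly positive function $\rho$ on a nondegenerate closed rectangle. Its *mass* is $|\rho|=\int\rho$. By an affine change of each coordinate, we may take the rectangle to be $[0,1]^2$. We write $\Pi$ for a Poisson process with intensity $\rho$. Our final estimates will not depend on the bounds or the modulus of continuity of $\rho$, so they will extend to all permutons by approximation.

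## 3. A Kraft-type inequality

Fix a regular intensity $\rho$ on $[0,1]^2$, a partition $0=y_0<\dots<y_K=1$, and *deadlines* $t_1,\dots,t_K\in(0,1]$. Put
$$J_j=[y_{j-1},y_j],\qquad Q_j=[0,t_j]\times J_j,\qquad \Omega=\bigcup_jQ_j.$$
We call $[0,1]\times J_j$ the $j$-th *strip*.

Let $R(x,y)$ count the points $p\in\Pi$ with $x_p\le x$ and $y_p>y$ such that the rectangle $[0,x_p]\times(y,y_p]$ lies in $\Omega$ and contains no other point of $\Pi$. Define $L(x,y)$ in the same way, using $y_p<y$ and the rectangle $[0,x_p]\times[y_p,y)$.

Fix $z>1$ and set
$$u(x,y)=\mathbb E z^{R(x,y)},\qquad v(x,y)=\mathbb E z^{L(x,y)}.$$
The following properties are immediate from the definitions.

- **(P1)** $1\le u,v\le e^{(z-1)|\rho|}$. Both functions are nondecreasing in $x$, and $u(x,1)=v(x,0)=1$.
- **(P2)** $u(x,y_{j-1})=u(x\wedge t_j,y_{j-1})$ and $v(x,y_j)=v(x\wedge t_j,y_j)$.
- **(P3)** $u(x,y)$ and $v(x,y)$ depend on the deadlines only through $(t_i\wedge x)_{i\le K}$.

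Define
$$
m(x,y)=\int_0^x\rho(x',y)\,dx',\qquad U(x,y)=\int_0^x(\rho u)(x',y)\,dx',\qquad V(x,y)=\int_0^x(\rho v)(x',y)\,dx',
$$
and put $a=U/u$ and $b=V/v$. In this section and the next, subscripts $x,y$ on functions denote partial derivatives.

**Lemma 4.** The functions $u,v$ are continuous on $Q_j$. They are $C^1$ on each of the closed rectangles into which the lines $x=t_i$ cut $Q_j$. On these rectangles their mixed second derivatives exist, are continuous and commute, and
$$u_y=(m-za)u,\qquad v_y=(zb-m)v.\tag{3}$$

*Proof.* Let $(x,y)\in Q_j$, and consider the point of $\Pi\cap([0,x]\times(y,y_j])$ with smallest key. If there is none, then $R(x,y)=R(x,y_j)$. If it is $(x',y')$, then $R(x,y)=1+R(x',y')$, and $R(x',y')$ depends only on points with keys above $y'$. Writing $\Lambda(x;y,y')=\int_y^{y'}m(x,r)\,dr$, we obtain
$$
u(x,y)=e^{-\Lambda(x;y,y_j)}u(x,y_j)+z\int_y^{y_j}e^{-\Lambda(x;y,y')}U(x,y')\,dy'.\tag{4}
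$$

Suppose that $u(\cdot,y_j)$ is continuous and piecewise $C^1$, with breaks only at deadlines. This holds for $j=K$. The function $U$ is bounded and uniformly Lipschitz in $x$, so (4) shows that $u$ is continuous on $Q_j$. Then $U$ and $U_x=\rho u$ are continuous there. Hence (4) shows that $u$ is $C^1$ on each piece, with $u_y=mu-zU$. This expression has a continuous $x$-derivative on each piece, which gives the claim on mixed derivatives.

By (P2), our supposition now holds for $j-1$, and we conclude by downward induction. The reflection $y\mapsto1-y$ gives the statements for $v$. ∎

Set
$$\gamma=\frac1{2(z-1)},\qquad W=(uv)^{-\gamma},\qquad \omega_j=\min_{y\in J_j}W(t_j,y).$$
Note that $2\gamma z=1+2\gamma$. By convexity,
$$\sigma^{-\gamma}\ge1+\gamma-\gamma\sigma\qquad(\sigma>0),\tag{5}$$
with strict inequality for $\sigma\ne1$. Define
$$
\vartheta=\max_{\sigma>0}\frac{(1+2\gamma)(\sigma-1)}{\sigma^{1+\gamma}}=\frac{1+2\gamma}{(1+\gamma)(1+1/\gamma)^\gamma},
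$$
where the maximum is attained at $\sigma=1+1/\gamma$. Inequality (5) at $\sigma=\gamma/(1+\gamma)$ shows that $\vartheta<1$.

**Proposition 5.** We have
$$(1-\vartheta)\sum_{j=1}^K\int_{J_j}\big(W(a+b)\big)(t_j,y)\,dy\le4+4\sum_{j=1}^K\omega_j.\tag{6}$$
If $K=1$, then
$$\int_0^1\big(W(a+b)\big)(t_1,y)\,dy\le4.\tag{7}$$

*Proof.* For $x>0$ put $\sigma=b/a$, $f=b^{1+\gamma}a^{-\gamma}$ and $q=v_x/v\ge0$. Inequality (5) at $\sigma$ and at $1/\sigma$, and the definition of $\vartheta$, give
$$
\sigma^\gamma(1+\gamma-\gamma\sigma)\le1,\qquad f\ge(1+\gamma)b-\gamma a,\qquad(1+2\gamma)(b-a)\le\vartheta f.\tag{8}
$$

**Step 1: a differential inequality.** We work in $Q_j$, off the lines $x=t_i$. Since $Wf=V^{1+\gamma}U^{-\gamma}v^{-1-2\gamma}$, while $U_x/U=\rho/a$ and $V_x/V=\rho/b$, we have
$$(Wf)_x=\rho W\sigma^\gamma(1+\gamma-\gamma\sigma)-(1+2\gamma)qWf.$$
From (3) and $b_x=\rho-bq$ we get
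$$W_y=-\gamma z(b-a)W,\qquad q_y=(zb-m)_x=(z-1)\rho-zbq.\tag{9}$$
Consequently
$$2\gamma(Wq)_y=\rho W-(1+2\gamma)qW\big((1+\gamma)b-\gamma a\big).$$
The first two inequalities in (8) now give
$$(Wf)_x\le2\gamma(Wq)_y.\tag{10}$$

**Step 2: integration.** Put $I_j=\int_{J_j}(Wf)(t_j,y)\,dy$ and $\Psi_j(x)=2\gamma(Wq)(x,y_j)\ge0$. By (P1), $\Psi_0=0$. The functions $a/x$ and $b/x$ lie between two positive constants, so $Wf\to0$ uniformly as $x\downarrow0$.

Integrate (10) over each $Q_j$ and sum. With $t_{K+1}=0$ and oriented integrals,
$$
\sum_{j=1}^KI_j\le\sum_{j=1}^K\int_0^{t_j}(\Psi_j-\Psi_{j-1})\,dx=\sum_{j=1}^K\int_{t_{j+1}}^{t_j}\Psi_j\,dx.
$$
A term with $t_j\le t_{j+1}$ is nonpositive. If $t_j>t_{j+1}$, then $u(\cdot,y_j)$ is constant on $[t_{j+1},t_j]$, by (P2) when $j<K$ and by (P1) when $j=K$. On that interval $\Psi_j=-2W_x(\cdot,y_j)$, so the term is at most $2W(t_{j+1},y_j)$. Using $W\le1$ for $j=K$, we obtain
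$$\sum_{j=1}^KI_j\le2+2\sum_{j=2}^KW(t_j,y_{j-1}).\tag{11}$$

**Step 3: absorbing the boundary terms.** By (9) and the last inequality in (8),
$$-2W_y=(1+2\gamma)(b-a)W\le\vartheta Wf.$$
Integrate this at $x=t_j$, from $y_{j-1}$ to a point where $\omega_j$ is attained. This gives $2W(t_j,y_{j-1})\le2\omega_j+\vartheta I_j$. Hence
$$(1-\vartheta)\sum_jI_j\le2+2\sum_j\omega_j.$$
If $K=1$, (11) gives $I_1\le2$ directly.

By reflection, both bounds also hold with $f$ replaced by $\tilde f=a^{1+\gamma}b^{-\gamma}$. The second inequality in (8) and its mirror image give $f+\tilde f\ge a+b$. Adding the bounds for $f$ and $\tilde f$ proves (6) and (7). ∎

## 4. Choosing the deadlines

Given a partition and deadlines, define
$$
M_j=\int_{Q_j}\rho,\qquad A_j=\{\Pi\cap Q_j=\emptyset\},\qquad D_j=L(t_j,y_{j-1})+R(t_j,y_j),
$$
and let $\Pi_j=\Pi\cap((t_j,1]\times J_j)$. These definitions also make sense when all deadlines are $0$. In that case, almost surely $A_j$ holds and $D_j=0$.

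The events $A_j$ and the variables $D_j$ are determined by $\Pi\cap\Omega$, and $D_j\le|\Pi\cap\Omega|$. The processes $\Pi_j$ are independent of each other and of $\Pi\cap\Omega$.

On $A_j$, the process $\Pi_j$ consists of all points of the $j$-th strip. By (1), each point counted by $D_j$ then belongs to $S_\Pi(y)$ for every non-key $y$ in the interior of $J_j$. Thus, almost surely,
$$\ell(\Pi)\ge D_j+\ell(\Pi_j)\qquad\text{on }A_j.\tag{12}$$

**Proposition 6.** Let $z>1$ and $C(z)=8z/(1-\vartheta)$. Suppose that each of the $K$ strips has mass greater than $C(z)K$. Then there are deterministic deadlines such that
$$\sum_jM_j\le C(z)K,\qquad\sum_j\mathbb E\big[\mathbf 1_{A_j}z^{D_j}\big]\ge e^{-C(z)}K^{2z-1}.$$

*Proof.* Let $T=8/(1-\vartheta)$, so that $C(z)=zT$. For $x\le t_j$ put
$$\Phi_j(x)=\int_{J_j}(a+b)(x,y)\,dy.$$
This function is continuous and vanishes at $0$.

**Construction.** Start with all deadlines equal to $1$ and all strips *open*. Find the first time $x\le1$, if there is one, at which $\Phi_j(x)=T$ for some open strip $j$. Set $t_j=x$ for every such strip and close it. By (P3), this changes none of the functions up to time $x$. Repeat with the new deadlines.

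The procedure ends after at most $K$ rounds. At the end, $t_j>0$ and $\Phi_j(t_j)\le T$ for every $j$, and $\Phi_j(t_j)=T$ whenever $t_j<1$.

**The mass bound.** Integrate the first equation in (3) across $J_j$ at time $t_j$. Using (P1) and (P2),
$$
M_j=z\int_{J_j}a(t_j,y)\,dy+\log\frac{u(t_j,y_j)}{u(t_j,y_{j-1})}\le zT+\log\frac{u(1,y_j)}{u(1,y_{j-1})}.
$$
The logarithms telescope, and $u(1,1)=1\le u(1,0)$. Hence $\sum_jM_j\le zTK$. Every strip has larger mass than this, so every $t_j<1$. Thus $\Phi_j(t_j)=T$ for all $j$.

**The weight bound.** The left side of (6) is now at least $(1-\vartheta)T\sum_j\omega_j=8\sum_j\omega_j$. Therefore $\sum_j\omega_j\le1$.

By independence of the strips,
$$G_j:=\mathbb E[\mathbf 1_{A_j}z^{D_j}]=e^{-M_j}u(t_j,y_j)v(t_j,y_{j-1}).$$
For $y\in J_j$, (3) gives
$$
(uv)(t_j,y)=G_j\exp\left(z\int_y^{y_j}a(t_j,r)\,dr+z\int_{y_{j-1}}^yb(t_j,r)\,dr\right)\le e^{zT}G_j.
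$$
Hence $(e^{zT}G_j)^{-\gamma}\le\omega_j$. By Jensen's inequality,
$$\Big(\frac1K\sum_je^{zT}G_j\Big)^{-\gamma}\le\frac1K\sum_j\omega_j\le\frac1K.$$
Since $1+1/\gamma=2z-1$, this is the required bound. ∎

## 5. Proof of Theorem 1

The function $C(z)$ is continuous. Let $C=\max_{6/5\le z\le5}C(z)$, and choose $C_1>0$ with $e^{-C}(6/5)^{C_1}\ge7$. For an integer $K$ put
$$s=c^*\log K-C_1,\qquad B=20CK,\qquad Z_j=D_j-s.$$
Throughout this section $K$ is large enough that
$$0\le s\le B,\qquad K^{1/5}\ge6,\qquad e^{-C}K^2\ge K+7.$$
In particular $Z_j\ge-s\ge-B$.

**Lemma 7.** Suppose that each of the $K$ strips has mass greater than $CK$. For $\lambda\ge0$, let
$$\mathcal I_\lambda=\begin{cases}[-s,B]&\text{if }\lambda<\log5,\\ [0,B]&\text{if }\lambda\ge\log5.\end{cases}$$
Then there are deadlines, depending on $\lambda$ and possibly all zero, such that $\sum_jM_j\le CK$ and
$$\sum_j\mathbb E\big[\mathbf 1_{A_j}\mathbf 1_{\{Z_j\in\mathcal I_\lambda\}}e^{\lambda Z_j}\big]\ge6.$$

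*Proof.* If $\lambda<\log(6/5)$, take all deadlines equal to $0$. The sum is then $Ke^{-\lambda s}\ge K^{1/5}\ge6$, because $c^*\log(6/5)<4/5$.

Otherwise, apply Proposition 6 with $z=\min(e^\lambda,5)$. This gives
$$\sum_j\mathbb E[\mathbf 1_{A_j}z^{Z_j}]\ge e^{-C}z^{C_1}K^{2z-1-c^*\log z}.\tag{13}$$
The variable $N=|\Pi\cap\Omega|$ is Poisson with mean at most $CK$, and $Z_j\le N$. So the events $\{Z_j>B\}$ contribute to the left side of (13) at most
$$K2^{-B}\,\mathbb E\,10^N\le K2^{-20CK}e^{9CK}\le1.$$

If $\lambda<\log5$, the right side of (13) is at least $7$ by (2), and we are done.

If $\lambda\ge\log5$, then $z=5$. Since $c^*\log5<7$, the right side of (13) is at least $e^{-C}K^2\ge K+7$. The events $\{Z_j<0\}$ contribute at most $K$. Finally, $e^{\lambda Z_j}\ge5^{Z_j}$ when $Z_j\ge0$. ∎

We now iterate Lemma 7. The intensities in different strips need not resemble each other, so we prove a bound for all regular intensities at once. Put
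$$
n_k=CK(2K)^k,\qquad r_0=s+\tfrac12B^2\log5,\qquad \varphi(r)=\mathbf 1_{\{r\ge0\}}\exp\Big(-\frac{(r_0-r)_+^2}{B^2}\Big).
$$

**Proposition 8.** For every integer $k\ge0$, every regular intensity of mass at least $n_k$, and every real $r$,
$$\mathbb P\big(\ell(\Pi)\ge ks-r\big)\ge\varphi(r)/K.$$
In particular, $\mathbb P(\ell(\Pi)\ge ks-r_0)\ge1/K$.

*Proof.* The claim is trivial if $r<0$ or $k=0$. Assume it for $k$, and let $|\rho|\ge n_{k+1}$ and $r\ge0$.

Divide the square into $K$ strips of equal mass. Each has mass at least $2n_k>CK$. Apply Lemma 7 with
$$\lambda=2(r_0-r)_+/B^2.$$
Each $\Pi_j$ then has a regular intensity of mass at least $2n_k-CK\ge n_k$.

By (12), we have $\ell(\Pi)\ge(k+1)s-r$ as soon as, for some $j$, the event $A_j$ holds and $\ell(\Pi_j)\ge ks-(r+Z_j)$. Given $\Pi\cap\Omega$, these $K$ events are independent. By the induction hypothesis, their conditional probabilities are at least
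$$\pi_j=\mathbf 1_{A_j}\varphi(r+Z_j)/K.$$
Since $\sum_j\pi_j\le1$, we have $1-\prod_j(1-\pi_j)\ge1-e^{-\sum_j\pi_j}\ge\frac12\sum_j\pi_j$. Therefore
$$
\mathbb P\big(\ell(\Pi)\ge(k+1)s-r\big)\ge\frac1{2K}\sum_j\mathbb E[\mathbf 1_{A_j}\varphi(r+Z_j)].\tag{14}
$$

Suppose that $Z_j\in\mathcal I_\lambda$. We claim that $r+Z_j\ge0$. This is clear if $r\ge s$. If $r<s$, then $\lambda\ge\log5$, so $Z_j\ge0$.

We also have $(r_0-r-Z_j)_+^2\le\big((r_0-r)_+-Z_j\big)^2$ and $|Z_j|\le B$. Hence
$$\varphi(r+Z_j)\ge\varphi(r)e^{\lambda Z_j-Z_j^2/B^2}\ge e^{-1}\varphi(r)e^{\lambda Z_j}.$$
By Lemma 7, the right side of (14) is at least $6\varphi(r)/(2eK)\ge\varphi(r)/K$. ∎

*Proof of Theorem 1.* We first prove the inequality for $n$ i.i.d. points with an arbitrary continuous positive probability density $\psi$ on $[0,1]^2$. The marginals need not be uniform. All implicit constants below are absolute.

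Let $\rho=n\psi$ and
$$K=\lfloor(\log n)^{1/3}\rfloor,\qquad \nu=\lceil n^\varepsilon(\log n)^2\rceil.$$
If $n/\nu<CK$, then $(1-\varepsilon)\log n=O(\log\log n)$. The threshold in the theorem is then negative for large $n$, and there is nothing to prove.

Otherwise, let $k\ge0$ be maximal with $n_k\le n/\nu$. Then
$$
k\log(2K)\ge(1-\varepsilon)\log n-O(\log\log n),\qquad \frac{s}{\log(2K)}=c^*-O\Big(\frac1{\log\log n}\Big),
$$
and $r_0=O((\log n)^{2/3})$. Hence, for a suitable absolute constant $C_0$,
$$ks-r_0-1\ge(1-\varepsilon)c^*\log n-C_0\frac{\log n}{\log\log n}.\tag{15}$$

Divide the square into $\nu$ strips of mass $n/\nu$. The restrictions of $\Pi$ to these strips are independent, and each gives a lower bound for $\ell(\Pi)$. By Proposition 8,
$$\mathbb P(\ell(\Pi)<ks-r_0)\le(1-1/K)^\nu\le\exp\big(-n^\varepsilon(\log n)^{5/3}\big).$$
Conditionally on $|\Pi|=n$, the process is an i.i.d. sample of size $n$ from $\psi$. This event has probability at least $1/(e\sqrt n)$. For large $n$, the conditional probability that $\ell(\Pi)<ks-r_0$ is therefore at most $\exp(-n^\varepsilon\log n)$. Together with (15), this proves the inequality for $\psi$.

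Now fix $n$ and a permuton $\mu$. Choose probability measures $\mu_i$ with continuous positive densities that converge weakly to $\mu$. The height is a locally constant function of the $n$ points outside the closed set where two times or two keys coincide. That set is $\mu^{\otimes n}$-null. So the law of the height under $\mu_i^{\otimes n}$ converges to its law under $\mu^{\otimes n}$. These laws live on a fixed finite set, and the inequality passes to the limit.

The almost sure statement follows from the Borel–Cantelli lemma, applied for each rational $\varepsilon\in(0,1)$. Taking $\varepsilon=0$ gives $\inf_\mu\mathbb EH_n^\mu\ge(c^*-o(1))\log n$. Devroye's theorem for the uniform permuton gives the reverse inequality. ∎

## 6. Proof of Theorem 2

Theorem 1 supplies the lower bound. We assume (U) and prove the upper bound with a supermartingale.

**Lemma 9.** Let $\kappa>0$ and $\theta>1/(1+\kappa)$. There is $A\ge0$ such that $g(x)=x^\kappa e^{Ax}$ satisfies
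$$\int_0^xg\,dF_y\le\theta g(x)F_y(x)$$
for all $x\in(0,1]$ and all $y$ in the set of full measure given by (U).

*Proof.* Integration by parts gives
$$
\frac1{F_y(x)}\int_0^x(t/x)^\kappa\,dF_y(t)=1-\int_0^1\kappa r^{\kappa-1}\frac{F_y(rx)}{F_y(x)}\,dr.
$$
By (U3) and Fatou's lemma, the supremum over $y$ of the right side has upper limit at most $1/(1+\kappa)$ as $x\downarrow0$. So there is $\beta>0$ such that the claim holds for $x\le\beta$, whatever the value of $A\ge0$.

For $x\ge\beta$ and $0<d<\beta$,
$$\frac{\int_0^xg\,dF_y}{g(x)F_y(x)}\le\frac{F_y(x)-F_y(x-d)}{F_y(\beta)}+e^{-Ad}.$$
By (U1) and (U2), we can choose $d$ so that the first term is at most $\theta/2$ for all $x$ and $y$. We then choose $A$ with $e^{-Ad}\le\theta/2$. ∎

Fix $c>c^*$ and $z=c^*/2$. By (2), $c\log z>2z-1$. We can therefore choose $\kappa>z-1$ and $\delta>0$ such that
$$1+2\kappa(1+\delta)<c\log z.\tag{16}$$
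Choose $\theta\in(1/(1+\kappa),1/z)$, put $\eta=1/z-\theta$, and take $g$ and $A$ from Lemma 9.

The height is not monotone in $n$, so we control many sample sizes at once.

**Lemma 10.** Take $N$ i.i.d. points with law $\mu$, where $N$ is independent of the points. Independently declare each point *old* with probability $1-\eta$. Let $\ell^*$ be the maximum of $\ell(P)$ over all subsets $P$ of the sample that contain every old point. Then, for $h\ge0$ and $\xi\in(0,1]$,
$$\mathbb P(\ell^*\ge h)\le\xi\,\mathbb EN+(1+\mathbb EN)e^{2A}\xi^{-2\kappa}z^{-h}.$$

*Proof.* Condition on $N$ and on the keys. The times are then independent, with distribution functions $F_y$.

Fix one of the $N+1$ gaps determined by the keys, and scan the points above it in increasing order of key. Let $\tau$ be the least time of an old point scanned so far, with $\tau=1$ initially. *Count* a point, old or not, if its time is smaller than the value of $\tau$ just before it is scanned.

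The process $z^{\text{count}}g(\tau)$ is a supermartingale. Indeed, if the next key is $y$, then Lemma 9 and $z(\eta+\theta)=1$ give
$$g(\tau)(1-F_y(\tau))+z\eta\,g(\tau)F_y(\tau)+z(1-\eta)\int_0^\tau g\,dF_y\le g(\tau).$$
So its final value has expectation at most $g(1)=e^A$. The same holds, independently, for the scan of the points below the gap in decreasing order of key.

If all times are at least $\xi$ and the two counts sum to at least $h$, then the product of the two final values is at least $z^h\xi^{2\kappa}$. By Markov's inequality, this has conditional probability at most $e^{2A}\xi^{-2\kappa}z^{-h}$.

By (1), for every admissible $P$ and every $y$ in the gap, all points of $S_P(y)$ are counted. Now sum over the gaps, remove the conditioning, and add the probability that some time is below $\xi$, which is at most $\xi\,\mathbb EN$. ∎

*Proof of Theorem 2.* Let the points $(X_i,Y_i)$ be revealed, in order of their index, at the jumps of an independent rate-one Poisson process $N(t)$. Among the first $N(t)$ points, call the first $N((1-\eta)t)$ old. As an unordered marked set, these points have the law described in Lemma 10.

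Take $\xi=t^{-1-\delta}$ and $h=c\log t$. By (16), there is $\delta'>0$ such that
$$
\mathbb P\Big(\max_{N((1-\eta)t)\le n\le N(t)}H_n^\mu\ge c\log t\Big)=O(t^{-\delta'}).
$$
These bounds are summable along $t=(1-\eta)^{-i}$, $i\ge1$. The corresponding ranges of $n$ cover all large integers, and $N(t)/t\to1$ almost surely. By the Borel–Cantelli lemma, $\limsup H_n^\mu/\log n\le c$ almost surely. Letting $c\downarrow c^*$ and using Theorem 1 proves almost sure convergence.

Next, apply Lemma 10 with $N=n$ and $\xi=z^{-h/(1+2\kappa)}$. This gives
$$\mathbb P(H_n^\mu\ge h)\le(1+2e^{2A})\,n\,z^{-h/(1+2\kappa)}\qquad(h\ge0).$$
Thus $(H_n^\mu/\log n)_{n\ge2}$ is bounded in every $L^p$ with $p<\infty$. Convergence in each of these spaces follows by uniform integrability. ∎

## 7. Proof of Theorem 3

By the approximation used at the end of Section 5, applied to $n+1$ points, it suffices to prove the bound uniformly over continuous positive probability densities $\psi$.

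Let $t=n+n^{2/3}$, $\rho=t\psi$ and $d(y)=\mathbb E|S_\Pi(y)|$. Use Section 3 with $K=1$ and $t_1=1$, so that $(uv)(1,y)=\mathbb Ez^{|S_\Pi(y)|}$. As $z\downarrow1$, we have $a,b\to m$ and $W(1,y)\to e^{-d(y)/2}$. Fatou's lemma and (7) give
$$\int_0^1m(1,y)e^{-d(y)/2}\,dy\le2.$$
The density of a key is $m(1,y)/t$. By Jensen's inequality, an independent key $Y$ with this density satisfies
$$\mathbb E|S_\Pi(Y)|\ge2\log(t/2).$$

Let $p_k$ be the probability that a specified one of $k+1$ i.i.d. points lies on the search path of $Y$. By (1), $p_k$ is nonincreasing in $k$. With $N=|\Pi|$,
$$2\log(t/2)\le\mathbb E[Np_{N-1}]=t\,\mathbb Ep_N\le t\,p_{n-1}+t\,\mathbb P(N<n-1).$$
The mean search cost for $n$ points is therefore
$$np_{n-1}\ge\frac{2n}{t}\log(t/2)-n\,\mathbb P(N<n-1)=2\log(n/2)-o(1),$$
where the last step uses the Poisson Chernoff bound. The error term does not depend on $\psi$. ∎
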